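\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\aleg[2]{\genfrac{[}{]}{}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\begin{document}

\title[Unimodal sequences modulo powers of $2$]{Unimodal sequence congruences
modulo all powers of $2$ and genus theory for mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

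\begin{abstract}
In 2020 Chen and Garvan proved the mod $4$ conjecture of Bryson, Ono, Pitman
and Rhoades for strongly unimodal sequences, and its analogue for odd-balanced
unimodal sequences. We extend their rank congruences to every power of $2$. If
$t$ primes divide $24n-1$ to an odd power, then the numbers of strongly
unimodal sequences of size $n$ with rank $0$ and $2$ mod $4$ are congruent mod
$2^{t-1}$, and a twisted R\'edei matrix decides whether they are congruent mod
$2^t$. This gives explicit congruences mod $8,16,32,\dots$ on arithmetic
progressions. We also find all progressions on which the number of strongly
unimodal sequences is divisible by $4$. The proofs use new Hecke congruences
for two mock theta functions and Galois representations mod $2$.
\end{abstract}

\maketitle

\section{Introduction}

We show that the known congruences mod $4$ for the rank of unimodal sequences
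are the first cases of congruences modulo all powers of $2$. A
\textbf{strongly unimodal sequence} of size $n$ is a sequence of positive
integers with sum $n$ which increases strictly to a peak and then decreases
strictly. Its \textbf{rank} is obtained by subtracting the number of terms
left of the peak from the number right of it. We write $u(n)$ for the number of
these sequences, and $u(a,4;n)$ for the number whose rank is $a$ mod $4$. The
following was conjectured by Bryson, Ono, Pitman and Rhoades \cite{BOPR}.

\begin{theorem}[Chen and Garvan \cite{CG}]\label{thm:CG}
Let $\ell\equiv7,11,13,17\pmod{24}$ be prime, let $\leg{k}{\ell}=-1$, and let
$n\equiv k\ell-\frac1{24}(\ell^2-1)\pmod{\ell^2}$. Then
\begin{align}
u(n)&\equiv0\pmod4,\label{eq:CGa}\\
u(a,4;n)&\equiv0\pmod2\qquad(0\le a\le3),\label{eq:CGb}\\
u(0,4;n)&\equiv u(2,4;n)\pmod4.\label{eq:CGc}
\end{align}
\end{theorem}

The rank difference in \eqref{eq:CGc} is a coefficient of a third order mock
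theta function. By \cite{BOPR},
$$
u(0,4;n)-u(2,4;n)=N_\psi(n),\quad\mbox{where}\quad
\psi(q)=\sum_{n\ge1}N_\psi(n)q^n=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n}
$$
and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. Chen and Garvan determined $N_\psi(n)$
mod $4$, and extended \eqref{eq:CGc} to all primes $\ell>3$ with
$\ell\not\equiv23\pmod{24}$.

To state our results we write the Jacobi symbol additively, defining
$\aleg{a}{n}\in\mathbb F_2$ by $\leg{a}{n}=(-1)^{\aleg{a}{n}}$. We put
$$
r_8(p,n)=\aleg{n}{p},\qquad r_{24}(p,n)=\aleg{n}{p}+\aleg{3}{p}\aleg{2}{n}.
$$
Let $m=8$ or $24$, let $L=p_1\cdots p_t$ be square-free and prime to $m$, and
let $k>0$ be prime to $mL$. We define $R_m(L,k)$ to be the $t\times t$ matrix
over $\mathbb F_2$ with $(i,j)$ entry
$$
r_m(p_i,p_j)\quad\mbox{if $i\ne j$},\qquad r_m(p_i,kL/p_i)\quad\mbox{if $i=j$},
$$
and we put $R_m(L)=R_m(L,1)$. Our main result is the following.

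\begin{theorem}\label{thm:main}
Write $24n-1=Dx^2$, where $D=p_1\cdots p_t$ is square-free. Then
$$
u(0,4;n)\equiv u(2,4;n)\pmod{2^{t-1}}.
$$
The integer $N_\psi(n)/2^{t-1}$ is odd if and only if $R_{24}(D)$ has rank
$t-1$ and the exponent of every $p_i$ in $24n-1$ is congruent to $1$ mod $4$.
\end{theorem}

\begin{remark}
Reduced mod $4$, this is \cite[Theorems 4.3 and 4.13]{CG}, and those results
start our induction. For $24n-1=5\cdot7\cdot13$, $5\cdot11\cdot17$,
$5\cdot7\cdot37$, $7\cdot11\cdot19$ the ranks are $1$, $1$, $2$, $2$, and
$N_\psi(n)=16$, $120$, $420$, $716$.
\end{remark}

\begin{theorem}\label{thm:prog}
Let $L$ be a product of $t\ge1$ distinct primes not dividing $24$. Let $k>0$ be
prime to $L$, with $kL\equiv-1\pmod{24}$, and suppose that $k$ is not a square
mod $24L$. Let $\nu$ be the nullity of $R_{24}(L,k)$, and let $2^e$ be the
largest power of $2$ dividing
$$
N_\psi\left(L^2n+\tfrac1{24}(kL+1)\right)
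$$
for all $n\ge0$. Then $e=t$ if $\nu=0$, and $t+1\le e\le t+\nu$ if $\nu\ge1$.
\end{theorem}

\begin{remark}
Every such $L\not\equiv23\pmod{24}$ gives a congruence mod $2^{t+1}$. Indeed, take
$k\equiv1\pmod L$ if $L\equiv\pm1\pmod8$, and $k\equiv3\pmod L$ otherwise. Then
each row of $R_{24}(L,k)$ has sum $0$. For $t=1$ the theorem contains
\eqref{eq:CGc} and its extension \cite[Theorem 4.15]{CG}, and shows that none
of those congruences holds mod $8$. The pairs $(L,k)=(35,13)$ and $(385,9239)$
give
\begin{align*}
u(0,4;1225n+19)&\equiv u(2,4;1225n+19)\pmod8,\\
u(0,4;385^2n-16)&\equiv u(2,4;385^2n-16)\pmod{16}.
\end{align*}
\end{remark}

For the odd-balanced unimodal sequences of Kim, Lim and Lovejoy \cite{KLL}, the
corresponding rank difference in size $2n$ is the coefficient $N_A(n)$ of the
second order mock theta function
$$
A(q)=\sum_{n\ge1}N_A(n)q^n=\sum_{n\ge0}\frac{q^{n+1}(-q^2;q^2)_n}{(q;q^2)_{n+1}}.
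$$
Chen and Garvan proved the mod $4$ conjecture of \cite{KLL} for $N_A(n)$ by
showing that $N_A(n)\equiv\pm H(8n-1)\pmod4$, where $H$ is the Hurwitz class
number.

\begin{theorem}\label{thm:A}
If exactly $t$ primes divide $8n-1$ to an odd power, then
$$
N_A(n)\equiv0\pmod{2^{t-1}}\quad\mbox{and}\quad N_A(n)\equiv H(8n-1)\pmod{2^t}.
$$
Theorem \ref{thm:prog} remains true when $N_\psi$ is replaced by $N_A$ and $24$
is replaced by $8$ throughout. For example, $N_A(441n+50)\equiv0\pmod8$.
\end{theorem}

For \eqref{eq:CGa} and \eqref{eq:CGb} we find the exact range of validity.
Reversing a sequence negates its rank. Hence $u(1,4;n)=u(3,4;n)$, the number
$u(2,4;n)$ is even, and $u(0,4;n)\equiv N_\psi(n)\pmod2$. So in \eqref{eq:CGb}
only $a=1$ remains to be considered.

\begin{theorem}\label{thm:u}
Let $P$ and $Q$ be positive integers.
\begin{enumerate}
\item[(1)] $u(1,4;Pn+Q)$ is even for all $n\ge0$ if and only if there is a
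prime $\ell\equiv7,11,13,17\pmod{24}$ for which $\ord_\ell(24Q-1)$ is odd and
less than $\ord_\ell(P)$.
\item[(2)] $u(Pn+Q)\equiv0\pmod4$ for all $n\ge0$ if and only if there is such
a prime $\ell$, and no number $24(Pn+Q)-1$ has the form
$\ell^{4a+1}p^{4b+1}x^2$ with $p$ prime, $\leg{p}{\ell}=-1$ and $(x,\ell p)=1$.
\end{enumerate}
\end{theorem}

Banerjee and Ghosh Dastidar \cite{BG} recently gave a mod $4$ criterion of a
similar kind for odd strongly unimodal sequences of odd size.

There are several earlier results on powers of $2$ in the coefficients of
holomorphic modular forms. Ono and Taguchi \cite{OT} related them to the number
of prime factors of the index, for integral weight and certain small levels.
B.~Kim \cite{Kim} proved that in half-integral weight almost all coefficients
are divisible by any given power of $2$, using primes supplied by a theorem of
Serre. Closest to our work is that of Wang \cite{Wang}, who obtained, after a
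fixed scaling, a factor $2$ for each prime factor of the index for level one
cusp forms with eta multiplier. Leading $2$-adic terms of quadratic twists were
expressed through residue symbols by Tian, Yuan and Zhang \cite{TYZ}, and
three-term relations for such terms appear in Burungale and Tian \cite{BT}. Our
Lemma \ref{lem:flip} is a relation of this type. Here the functions are mock
modular, no scaling is lost, and the leading term is found explicitly.

Section \ref{sec:class} contains what we need about class numbers and the
matrices $R_m$. In Section \ref{sec:hecke} we place $\psi(q)$ and $A(q)$ in
lattices on which the Hecke operators are scalar mod $16$, and we derive
modular forms mod $2$ from them. The theorems above are proved in Section
\ref{sec:seq}.

Throughout, $\omega(n)$ is the number of primes dividing $n$. The letter $K$
denotes $8$ times an odd square-free number, and $\GG_K$ is the quotient of
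$(\Z/K\Z)^\times$ by its squares. The \textbf{class} mod $K$ of an integer
prime to $K$ is its image in $\GG_K$. Congruences between rational numbers are
meant $2$-adically.

\section{The Hurwitz class number and R\'edei matrices}\label{sec:class}

In this section $D$ is square-free and $t=\omega(D)$. We assume
$D\equiv3\pmod4$ if $m=8$, and $D\equiv23\pmod{24}$ if $m=24$.

Since $r_m(p,nn')=r_m(p,n)+r_m(p,n')$, each row of $R_m(D)$ has sum $0$. By
quadratic reciprocity the column of $R_8(D)$ belonging to $p$ has sum
$\aleg{-1}{p}\aleg{-1}{D/p}=0$. For $R_{24}(D)$ we must add
$\aleg{3}{D/p}\aleg{2}{p}+\aleg{3}{p}\aleg{2}{D/p}$, which is also $0$. Hence
all minors of order $t-1$ of $R_m(D)$ are equal. We call their value
$\rho_m(D)$. It is $1$ exactly when $R_m(D)$ has rank $t-1$.

\begin{theorem}[Gauss, R\'edei \cite{Re}]\label{thm:redei}
If $D>3$ then $H(D)\equiv2^{t-1}\rho_8(D)\pmod{2^t}$.
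\end{theorem}

For odd $x$ we have $H(Dx^2)=G(D,x)H(D)$, where $G(D,x)$ is multiplicative in
$x$ and, for primes $\ell$ and $i\ge1$,
\begin{equation}\label{eq:G}
\begin{aligned}
G(D,\ell)&=1+\ell-\leg{-D}{\ell},\\
G(D,\ell^{i+1})&=(1+\ell)G(D,\ell^i)-\ell G(D,\ell^{i-1}).
\end{aligned}
\end{equation}
See \cite[Section 2]{CG}. It follows that
\begin{equation}\label{eq:Godd}
G(D,x)\mbox{ is odd}\iff\ord_p(x)\mbox{ is even for every }p\mid D.
\end{equation}

\begin{lemma}\label{lem:rho}
Write $\rho=\rho_m$. Let $L>1$, and let $p$, $\tilde p$, $p'$, $p''$ be primes
such that the arguments of $\rho$ below satisfy our assumptions on $D$. Classes
are taken mod $mL$.
\begin{enumerate}
\item[(i)] If $\tilde p$ is in the class of $p$, if $p''$ is in the class of
$pp'$, and if $\leg{\tilde p}{p'}=-\leg{p}{p'}$, then
$\rho(Lpp')+\rho(L\tilde pp')=\rho(Lp'')$.
\item[(ii)] If $p$ is in the class of $\pm1$, then $\rho(Lp)=0$.
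\item[(iii)] Suppose $p$ and $p'$ are in the same class. Then
$\rho(Lpp')=\rho(L)$ if $p\equiv1\pmod4$ and $\leg{L}{p}=-1$, and
$\rho(Lpp')=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Delete the row and column of $p'$ from $R_m(Lpp')$ and $R_m(L\tilde pp')$.
The resulting matrices differ exactly in the diagonal entry belonging to $p$.
Its cofactor is $\det R_m(L,pp')=\rho(Lp'')$.

(ii). The row of $p$ is zero.

(iii). Let $\alpha=\aleg{L}{p}$, $\beta=\aleg{-1}{p}$ and $z=r_m(p,p')$. Delete
the row and column of one prime dividing $L$. The rows of $p$ and $p'$ agree,
and so do their columns, outside the block
$$
\begin{pmatrix}\alpha+z&z\\ \beta+z&\alpha+\beta+z\end{pmatrix}.
$$
Add row $p$ to row $p'$, and then column $p$ to column $p'$. Expanding along
row and column $p'$ gives $\rho(Lpp')=\alpha(\alpha+\beta)\rho(L)$.
\end{proof}

\section{Hecke congruences for two mock theta functions}\label{sec:hecke}

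We treat both functions at once. Let $q=e^{2\pi i\tau}$, and let
$$
(F,m,\kappa,s)=(q^{-1/24}\psi(q),24,2,3)\quad\mbox{or}\quad(q^{-1/8}A(q),8,4,5).
$$
We write $c_f(N)$ for the coefficient of $q^{N/m}$ in a series $f$, and
$c(N)=c_F(N)$. Thus $c(mn-1)$ is $N_\psi(n)$ or $N_A(n)$.

\subsection{Transformations}

With $\eta(\tau)=q^{1/24}(q;q)_\infty$ we define
$$
E_0=\frac{\eta(2\tau)^{2s+1}}{\eta(\tau)^s\eta(4\tau)^s},\qquad
w=-16\frac{\eta(4\tau)^8}{\eta(\tau)^8},\qquad E_j=E_0w^j\quad(j\in\Z).
$$
By two identities of Ramanujan, $q^{1/m}(E_0-\kappa F)$ is the third order
function $\phi(q)$ when $m=24$, and the second order function $\mu(-q)$ when
$m=8$. The transformation laws of these functions are due to Watson \cite{Wa}
and McIntosh \cite{McI}. In the completed form introduced by Zwegers \cite{Zw}
they read as follows.

\begin{theorem}\label{thm:trans}
There is a constant $C$ such that
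$$
\widehat F(\tau)=F(\tau)+C\sum_{x\ge1}\leg{-m}{x}
\Gamma\left(\tfrac12,\tfrac{4\pi}{m}x^2\operatorname{Im}\tau\right)q^{-x^2/m}
$$
satisfies
$\kappa\widehat F(-1/4\tau)=\sqrt{-2i\tau}\,(E_0(\tau)-\kappa\widehat F(\tau))$
and, in weight $\frac12$, is bounded at the cusp $\frac12$.
\end{theorem}

We have $E_0(-1/4\tau)=\sqrt{-2i\tau}\,E_0(\tau)$. So $\widehat F/E_0-1/2\kappa$
has period $1$ and changes sign under $\tau\mapsto-1/4\tau$. Hence
$\widehat F/E_0$ is invariant under $\Gamma_0(4)$.

The function $w$ is a Hauptmodul for $\Gamma_0(4)$, with
$w(-1/4\tau)=1/w(\tau)$ and $w(\tau/(2\tau+1))=1-w(\tau)$. The expansions of
$E_j$ at the cusps $\infty$, $0$ and $\frac12$ are therefore
\begin{equation}\label{eq:cusps}
\begin{gathered}
(-16)^jq^{j-1/m}(1+\cdots),\qquad C_0(-16)^{-j}q^{-(j+1/m)/4}(1+\cdots),\\
C_1q^{(s+1)/12}(1+\cdots).
\end{gathered}
\end{equation}
Here $C_0$ and $C_1$ do not depend on $j$, and the series in parentheses have
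integer coefficients. The third of these series is independent of $j$ mod $16$.
Since $0<(s+1)/12<1$, the $E_j$ form a basis for the weakly holomorphic forms
on $\Gamma_0(4)$ which have the weight and multiplier of $E_0$ and are bounded
at $\frac12$.

\subsection{Congruences}

For a prime $\ell\nmid m$ we define $T_\ell$ and $\lambda_\ell$ by
\begin{equation}\label{eq:T}
c_{T_\ell f}(N)=\ell c_f(\ell^2N)+\leg{mN}{\ell}c_f(N)+c_f(N/\ell^2),
\qquad\lambda_\ell=\leg{-m}{\ell}(1+\ell).
\end{equation}
Let $\LL$ be the $\Z$-span of $F$ and the functions $\frac14E_j$ with $j\ge1$.
For $f\in\LL$ the $c_f(N)$ are integers, and they vanish unless $N>0$ and
$N\equiv-1\pmod m$.

\begin{theorem}\label{thm:hecke}
For every prime $\ell\nmid m$ we have $(T_\ell-\lambda_\ell)\LL\subseteq16\LL$.
\end{theorem}

\begin{proof}
By the usual criterion for eta-quotients \cite[Theorem 1.64]{Web},
$E_0(\tau/\ell^2)/E_0(\tau)$ is invariant under
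$\Gamma'=\Gamma_0(4)\cap\Gamma^0(\ell^2)$. If $f/E_0$ is
$\Gamma_0(4)$-invariant we put
$$
T_\ell f(\tau)=\frac{E_0(\tau)}{\ell}\sum_{\gamma\in\Gamma'\backslash\Gamma_0(4)}
\frac{f(\gamma\tau/\ell^2)}{E_0(\gamma\tau)}.
$$
Then $T_\ell f/E_0$ is again invariant. The form $E_0(m\tau)$ has level $4m^2$
and character $\leg{m}{\cdot}$, and the $\gamma$ may be chosen in $\Gamma(4m)$.
So on $f(m\tau)$ this operator is $\ell$ times Shimura's $T(\ell^2)$, and it
agrees with \eqref{eq:T} by \cite[Theorem 1.7]{Sh}. The same formula shows that
it multiplies $\widehat F-F$ by $\lambda_\ell$.

Let $\gamma_0\in SL_2(\Z)$. For each $\gamma$ we can write
$\smat100{\ell^2}\gamma\gamma_0=\gamma'\gamma_0\smat ab0d$ with $ad=\ell^2$,
$4\mid b$ and $\gamma'\in\pm\Gamma(4)$. Hence
$$
(T_\ell f)|\gamma_0=\sum\zeta\,d^{-1/2}\,(f|\gamma_0)\left(\frac{a\tau+b}{d}\right),
$$
where the $\zeta$ are roots of unity independent of $f$. So at each cusp
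$T_\ell$ preserves boundedness, and it preserves $2$-integrality of the
holomorphic part of the expansion. In particular there are finite sums
$$
T_\ell E_j=\sum_ia_{ij}E_i,\qquad
(T_\ell-\lambda_\ell)F=(T_\ell-\lambda_\ell)\widehat F=\sum_ib_iE_i.
$$

We now use \eqref{eq:cusps}. The cusp $\infty$ gives $16^{i-j}a_{ij}\in\Z$ and
$16^ib_i\in\Z$, and $b_i=0$ for $i\le0$. The cusp $0$, together with Theorem
\ref{thm:trans}, shows that $16^{j-i}a_{ij}$ and $16^{-i}\kappa b_i$ are
$2$-integral. Thus
\begin{equation}\label{eq:ab}
a_{ij}\in16^{|i-j|}\Z,\qquad b_i\in\kappa^{-1}16^i\Z.
\end{equation}
At the cusp $\frac12$ the expansion of $(E_j-E_0)/C_1$ is divisible by $16$, and
so is that of its image under $T_\ell$. Taking the leading coefficient we find
$\sum_ia_{ij}\equiv\sum_ia_{i0}\pmod{16}$. By \eqref{eq:ab} this gives
$a_{jj}\equiv a_{00}\pmod{16}$.

Finally $E_0-\kappa\widehat F$ is bounded at $0$. So its image under
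$T_\ell-\lambda_\ell$ involves only the $E_i$ with $i<0$. As $b_0=0$ we obtain
$a_{00}=\lambda_\ell$. For $j\ge1$ and $i\le0$ we have $a_{ij}=0$, since
$T_\ell E_j$ vanishes at $\infty$. The theorem now follows from \eqref{eq:ab},
because $\kappa\mid4$.
\end{proof}

\begin{remark}
By \eqref{eq:ab} we have $T_\ell F\equiv\lambda_\ell F$ mod $128$ for $\psi(q)$,
and mod $64$ for $A(q)$. A mod $4$ Hecke congruence for $\psi(q)$ is
\cite[Corollary 4.11]{CG}. Removing a non-holomorphic part with a Hecke
operator is the method of Ono \cite{Ono} for the spt-function.
\end{remark}

\begin{lemma}\label{lem:square}
Let $D\equiv-1\pmod m$ be square-free. For $(x,m)=1$ put
$\gamma_D(x)=\leg{-m}{x}G(D,x)/x$.
\begin{enumerate}
\item[(i)] If $2^b\mid c_f(D)$ for all $f\in\LL$, then for all $f\in\LL$
$$c_f(Dx^2)\equiv\gamma_D(x)c_f(D)\pmod{2^{b+4}}.$$
\item[(ii)] If $(x,mD)=1$ then $\gamma_D(x)\equiv\leg{mD}{x}\pmod4$. For a
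prime $p\nmid mD$, the number $\frac14\big(\gamma_D(p)-\leg{mD}{p}\big)$ is odd
exactly when $p\equiv1\pmod4$ and $\leg{D}{p}=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Solving \eqref{eq:T} repeatedly for $c_f(\ell^2N)$ gives
$c_f(Dx^2)=c_{Wf}(D)$, where $W$ is a polynomial in the $T_\ell$ with
$2$-integral coefficients. By \eqref{eq:G}, its value at $T_\ell=\lambda_\ell$
is $\gamma_D(x)$. Now apply Theorem \ref{thm:hecke}.

(ii). For $\ell\nmid mD$ we have $\lambda_\ell\equiv\leg{mD}{\ell}(1+\ell)\pmod4$.
The value of $W$ at $T_\ell=\leg{mD}{\ell}(1+\ell)$ is $\leg{mD}{x}$, which
gives the first statement. The second follows from
\begin{equation*}
\gamma_D(p)-\leg{mD}{p}=\leg{-m}{p}\frac{1+p}{p}\left(1-\leg{-D}{p}\right).\qedhere
\end{equation*}
\end{proof}

\subsection{Modular forms mod $2$}

Let $\MM(K)$ be the set of holomorphic modular forms which have integral
weight, real character, integer coefficients and level dividing a power of $K$.
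Let
$$
\vartheta=\frac{\eta(m\tau)^2}{\eta(2m\tau)}=\sum_{x\in\Z}(-1)^xq^{mx^2}\equiv1\pmod2.
$$
Suppose $f\in\LL$, $L>1$, $mL\mid K$ and $\CC\subseteq\GG_K$. We write $n\in\CC$
when $n$ is positive and prime to $K$ and its class lies in $\CC$. We define
$$
f_{L,\CC}=\sum_{n\in\CC}c_f(Ln)q^n-c_f(L)\sum_{x\ge1,\ x^2\in\CC}\leg{mL}{x}q^{x^2}.
$$

\begin{lemma}\label{lem:sieve}
For all large odd $j$ we have $f_{L,\CC}\,\vartheta^j\in\MM(K)$.
\end{lemma}

\begin{proof}
Let $\widehat f$ be the completion of $f$. The coefficient $c_f(Ln)$ vanishes
unless $n\equiv-L\pmod m$. So the first sum is obtained from
$\widehat f(m\tau)$ by applying $U_L$ and taking a combination of twists by real
characters mod $K/m$. No non-holomorphic term survives, since $Ln=-x^2$ is
impossible when $(n,L)=1$. By \cite[Section 3.2]{Web} this sum is a weakly
holomorphic form of weight $\frac12$ and character $\leg{mL}{\cdot}$, with level
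dividing a power of $K$. The second sum is empty or is a theta series of the
same type.

The first sum is a combination of functions $\widehat f((am\tau+b)/d)$ with $ad$
odd, and $\widehat f$ is bounded at the cusps $\infty$ and $\frac12$ of
$\Gamma_0(4)$. So poles occur only at cusps $\tau$ where $m\tau$ has odd
denominator. The form $\vartheta$ vanishes at all of these.
\end{proof}

Fix one weight, level and character occurring in $\MM(K)$. Let $\mathbb T$ be
the $\Z_2$-algebra generated by the usual Hecke operators $T(p)$, $p\nmid K$, on
this space. Let $G_K$ be the Galois group of the maximal extension of $\Q$
unramified outside $K\infty$. Its quotient by the closed subgroup generated by
squares is $\GG_K$. The algebra $\mathbb T$ is reduced. So the representations
attached to eigenforms \cite[Th\'eor\`emes 4.1 and 6.1]{DS} and Chebotarev's
theorem give a continuous class function $\tr\colon G_K\to\mathbb T$ with
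$\tr(\mathrm{Frob}_p)=T(p)$. It is $2$ at the identity and $0$ at complex
conjugation. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
\tr(\sigma\xi^2)\equiv\tr(\sigma)+\tr(\sigma\xi)\tr(\xi)\pmod{2\mathbb T}.
\end{equation}
For the use of this trace function mod $2$ in level one see Bella\"iche
\cite{Be}.

\begin{lemma}\label{lem:galois}
Let $g=\sum b(n)q^n$ be the reduction mod $2$ of an element of $\MM(K)$, and let
$r\ge1$. Suppose that $b(n)=0$ whenever $n$ is a product of $r+1$ distinct
primes not dividing $K$. Then for primes $p_i\nmid K$ the coefficient of $q$ in
$g|T(p_1)\cdots T(p_r)$ depends only on the classes of the $p_i$. The resulting
symmetric function $B$ on $\GG_K^r$ has the following properties.
\begin{enumerate}
\item[(i)] $B(p_1,\dots,p_r)=b(p_1\cdots p_r)$ for distinct primes $p_i$.
\item[(ii)] $B$ vanishes when one of its arguments is $\pm1$.
\item[(iii)] If $r=2$ then $B(p,p)=b(p^2)+b(1)$.
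\item[(iv)] Let $r=2$ and $3\mid K$. Suppose $\iota\equiv-1\pmod3$,
$\iota\equiv1\pmod{K/3}$ and $\sigma\equiv3\pmod{K/3}$. Then
$B(y,\sigma)=B(y\iota,\sigma\iota)$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma_i\in G_K$ let $B(\sigma_1,\dots,\sigma_r)$ be the coefficient of $q$
in $g|\tr(\sigma_1)\cdots\tr(\sigma_r)$. By Chebotarev's theorem each
$\tr(\sigma)$ is congruent mod $2$ to $T(p)$ for infinitely many $p$. So the
corresponding coefficient for a product of $r+1$ traces is $0$. By
\eqref{eq:CH}, $B$ is unchanged when an argument is multiplied by a square, and
it therefore factors through $\GG_K^r$. Statements (i) and (iii) follow from the
formula for $T(p)$, and (ii) from the two values of $\tr$ noted above.

For (iv) we work in a decomposition group at $3$. Lift $\sigma$ to a Frobenius
element, and $\iota$ to an inertia element which generates the tame quotient.
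Then $\sigma\iota\sigma^{-1}=\iota^3\upsilon^2$ with $\upsilon$ in the wild
inertia group, since every element of this pro-$3$ group is a square in it.
Hence
$$
(\iota\sigma)^2=(\iota^2)^2\,\upsilon^2\,\sigma^2.
$$
Let $b^*(\delta)$ be the coefficient of $q$ in $g|\tr(\delta)$. By
\eqref{eq:CH} we have $b^*(\delta\xi^2)=b^*(\delta)+B(\delta\xi,\xi)$. The classes of
$\iota^2$ and $\upsilon$ are trivial. Computing $b^*(\delta(\iota\sigma)^2)$ in
two ways and using (ii), we get
$B(\delta\iota\sigma,\iota\sigma)=B(\delta\sigma,\sigma)$ for all $\delta$.
\end{proof}

Suppose all coefficients of $f_{L,\CC}$ are divisible by $2^a$. By Lemma
\ref{lem:sieve}, $2^{-a}f_{L,\CC}$ is then congruent mod $2$ to an element of
$\MM(K)$. We will apply Lemma \ref{lem:galois} to such series without further
comment.

\section{Congruences modulo powers of $2$ for unimodal sequences}\label{sec:seq}

\subsection{Divisibility of the rank differences}

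We first record which residues can occur. Suppose $D\equiv-1\pmod m$ is a
product of $t\ge3$ primes whose residues mod $m$ are distinct and different
from $\pm1$. This is impossible for $m=8$. For $m=24$ the available residues are
$\pm5$, $\pm7$, $\pm13$, and their product is $-1$. The omitted residues have
product $1$, so there are none or three of them. Thus the set of residues is
one of
\begin{equation}\label{eq:list}
\begin{gathered}
\{5,7,13\},\quad\{5,11,17\},\quad\{7,11,19\},\quad\{13,17,19\},\\
\{5,7,11,13,17,19\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:div}
If $f\in\LL$ and $D>1$ is square-free, then $2^{\omega(D)-1}$ divides $c_f(Dx^2)$
for all $x$.
\end{theorem}

\begin{proof}
We prove by induction on $a\ge2$ that
\begin{equation}\label{eq:ind}
2^{\min(\omega(D)-1,\,a)}\mid c_f(Dx^2)\qquad\mbox{for all $f$, $D$ and $x$}.
\end{equation}
By Lemma \ref{lem:square}(i) it is enough at each stage to treat $x=1$. Let
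$a=2$. For $f=F$ the claim is contained in \cite[Theorems 3.2, 4.3 and
4.13]{CG}, and all coefficients of $\frac14E_j$ are divisible by $4$.

Assume \eqref{eq:ind}, and fix $f\in\LL$. Suppose that $c_f(D)/2^a$ is odd for
some square-free $D$ with $\omega(D)\ge a+2$. We call every such $D$
\emph{bad}, and we derive a contradiction.

Let $L$ be square-free and prime to $m$, with $\omega(L)\ge a$. Take $K=mL$ and
$\CC=\GG_K$. If $n\in\CC$ is not a square then $2^a\mid c_f(Ln)$ by
\eqref{eq:ind}. The coefficients of $f_{L,\CC}$ at squares are divisible by
$2^{a+1}$, by \eqref{eq:ind} and Lemma \ref{lem:square}. So we may define
$$
g_L=\sum b(n)q^n:=2^{-a}f_{L,\CC}\bmod2.
$$
Here $b(n)=0$ for squares $n$, and $b(n)\equiv c_f(Ln)/2^a$ for the other
$n\in\CC$. For $p\nmid K$ the coefficient of $q^n$ in $g_L|T(p)^2$ is
$$
b(p^2n)+\leg{n}{p}b(n)+b(n/p^2).
$$
For non-square $n\in\CC$ this is $c_{T_pf}(Ln)/2^a$ mod $2$, which vanishes
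because $T_pf\in2\LL$. For other $n$ each term vanishes. Hence
\begin{equation}\label{eq:nil}
g_L|T(p)^2=0\qquad(p\nmid K).
\end{equation}

We claim that $\omega(D)$ is bounded for bad $D$. Choose $L\mid D$ with
$\omega(L)=a$. The $T(p)$ take finitely many values mod $2$, so by
\eqref{eq:nil} every sufficiently long product of them kills $g_L$. Let $r$ be
maximal such that $b(p_1\cdots p_r)\ne0$ for some distinct primes $p_i\nmid K$.
Lemma \ref{lem:galois} applies with this $r$, and by \eqref{eq:nil} the $p_i$
lie in distinct classes. Therefore $\omega(D)-a\le r\le|\GG_K|\le2^{a+3}$.

Let $t\ge a+2$ be the largest value of $\omega(D)$ for bad $D$. Whenever
$\omega(L)=t-2$, Lemma \ref{lem:galois} applies to $g_L$ with $r=2$. Thus
$Lpp'$ is bad exactly when $B(p,p')=1$. This condition involves only the classes
of $p$ and $p'$ mod $mL$, and not the symbol $\leg{p}{p'}$. But $p$ and $p'$ may
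be any two of the $t$ primes. By Dirichlet's theorem we can change the
quadratic character of $p$ modulo the other primes one at a time. It follows
that whether a product of $t$ primes is bad depends only on their residues mod
$m$.

By Lemma \ref{lem:galois}(ii) and (iii), these residues are distinct and
different from $\pm1$ for a bad product. Since $t\ge4$, we have $m=24$ and they
form the last set in \eqref{eq:list}. Take $p\equiv17$ and $p'\equiv19\pmod{24}$.
We may assume that $p'\equiv3\pmod{8L}$. By Lemma \ref{lem:galois}(iv) there is
then a bad product in which $17$ and $19$ are replaced by $1$ and $11$. This is
a contradiction, so \eqref{eq:ind} holds for $a+1$.
\end{proof}

\subsection{The rank differences mod $2^t$}

For square-free $D\equiv-1\pmod m$ we can now define
$$
\Phi(D)=2^{1-\omega(D)}c(D)\bmod2.
$$
By Theorem \ref{thm:div} and Lemma \ref{lem:square}(i),
\begin{equation}\label{eq:Dx}
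2^{1-\omega(D)}c(Dx^2)\equiv G(D,x)\Phi(D)\pmod2\qquad\mbox{for $(x,m)=1$}.
\end{equation}
We show that $\Phi$ obeys the rules found for $\rho_m$ in Lemma \ref{lem:rho}.
In the next three lemmas $L>1$, and each argument of $\Phi$ is assumed to be
square-free and congruent to $-1$ mod $m$.

\begin{lemma}\label{lem:one}
The value $\Phi(Lp)$ depends only on $L$ and the class of the prime $p$ mod
$mL$. It is $0$ if this class is $\pm1$.
\end{lemma}

\begin{proof}
Let $K=mL$ and $\CC=\GG_K$. By Theorem \ref{thm:div} and Lemma
\ref{lem:square}, the series $2^{-\omega(L)}F_{L,\CC}$ has integer coefficients,
and those at products of two distinct primes are even. Apply Lemma
\ref{lem:galois} with $r=1$.
\end{proof}

\begin{lemma}\label{lem:flip}
Under the hypotheses of Lemma \ref{lem:rho}(i) we have
$$\Phi(Lpp')+\Phi(L\tilde pp')=\Phi(Lp'').$$
\end{lemma}

\begin{proof}
We compare $F$ with a series of class numbers. Choose a prime
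$\ell\nmid6Lpp'$ with $\ell pp'\equiv3\pmod8$ and $\leg{pp'}{\ell}=-1$. Let
$K=mL\ell$, and let $\CC$ consist of the class of $pp'$. It contains no squares.
Put
$$
h_1=2^{-\omega(L)}F_{L,\CC},\qquad h_2=\tfrac12\sum_{n\in\CC}H(\ell n)q^n.
$$
Both series have integer coefficients, by Theorems \ref{thm:div} and
\ref{thm:redei}. For $n\in\CC$, Gauss's theorem says that $24H(\ell n)$ counts
the representations of $\ell n$ as a sum of three squares. So $h_2$ is a
holomorphic form of weight $\frac32$ with real character. For large odd $j$
both $h_1\vartheta^j$ and $h_2\vartheta^j$ lie in $\MM(K)$.

Let $\epsilon=\Phi(Lp'')\in\{0,1\}$. Write $n\in\CC$ as $n_0x^2$ with $n_0$
square-free. If $n_0$ is composite, the coefficients of $q^n$ in $h_1$ and $h_2$
are even. If $n_0$ is prime, they are congruent mod $2$ to $\epsilon G(Ln_0,x)$
and $G(\ell n_0,x)$. Here we have used Lemma \ref{lem:one}, \eqref{eq:Dx} and
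$\rho_8(\ell n_0)=1$. Since $(x,L\ell)=1$, \eqref{eq:Godd} gives
$h_1\equiv\epsilon h_2\pmod2$. Therefore
\begin{equation}\label{eq:mod4}
h_1-\epsilon h_2\equiv h_1\vartheta^j-\epsilon h_2\vartheta^j\pmod4.
\end{equation}

The trace functions mod $4$ for the two forms on the right factor through a
finite Galois extension of $\Q$ which is unramified at $p'$. We may assume that
it contains the $K$th roots of unity. It is linearly disjoint from the
quadratic field of conductor $p'$. By Chebotarev's theorem there is a prime
with the same Frobenius class as $p$ in this extension and the opposite
quadratic character mod $p'$. By Lemma \ref{lem:one} we may assume that
$\tilde p$ is this prime. Then $T(p)$ and $T(\tilde p)$ agree mod $4$ on both
forms. So the coefficients of $q^{pp'}$ and $q^{\tilde pp'}$ in \eqref{eq:mod4}
agree mod $4$. Dividing by $2$ we get
$$
\Phi(Lpp')+\Phi(L\tilde pp')
=\epsilon\big(\rho_8(\ell pp')+\rho_8(\ell\tilde pp')\big).
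$$
By Lemma \ref{lem:rho}(i) the right side is $\epsilon\aleg{pp'}{\ell}=\epsilon$.
\end{proof}

\begin{lemma}\label{lem:twin}
Let $p$ and $p'$ be primes in the same class mod $mL$. Then $\Phi(Lpp')=\Phi(L)$
if $p\equiv1\pmod4$ and $\leg{L}{p}=-1$, and $\Phi(Lpp')=0$ otherwise.
\end{lemma}

\begin{proof}
Let $K=mL$ and $\CC=\{1\}$, and put $2^{-\omega(L)-1}F_{L,\CC}=\sum b(n)q^n$. For
non-square $n$ the number $b(n)$ is an integer, by Theorem \ref{thm:div}, Lemma
\ref{lem:one} and \eqref{eq:Dx}. It is even when $n$ is a product of three
distinct primes. By Lemma \ref{lem:square} the $b(x^2)$ are integers, $b(1)=0$,
and
$$
b(p^2)\equiv\frac14\left(\gamma_L(p)-\leg{mL}{p}\right)\Phi(L)\pmod2.
$$
Lemma \ref{lem:galois} with $r=2$ gives $\Phi(Lpp')=B(p,p)\equiv b(p^2)$. The
result follows from Lemma \ref{lem:square}(ii).
\end{proof}

\begin{theorem}\label{thm:det}
For every square-free $D\equiv-1\pmod m$ we have $\Phi(D)=\rho_m(D)$.
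\end{theorem}

\begin{proof}
We write $\rho=\rho_m$ and use induction on $t=\omega(D)$. We have $\rho(p)=1$
and $\rho(p_1p_2)=r_m(p_1,p_2)$. When $p_1p_2\equiv-1\pmod{24}$, the term
$\aleg{3}{p_1}\aleg{2}{p_2}$ is $1$ exactly for $p_1\equiv\pm5\pmod{24}$. So for
$t\le2$ the result is given by \cite[Theorems 3.2, 4.3 and 4.13]{CG}.

Let $t\ge3$. Both $\Phi(D)$ and $\rho(D)$ depend on a prime $p\mid D$ only
through its class mod $mD/p$. By Lemma \ref{lem:flip}, Lemma \ref{lem:rho}(i)
and the induction hypothesis, $\Phi(D)+\rho(D)$ is unchanged when we alter the
quadratic character of $p$ modulo one other prime factor. Hence
$\Phi(D)+\rho(D)$ depends only on the residues mod $m$ of the $t$ primes. It
suffices to prove that it vanishes for one $D$ with each choice of residues.
There are four cases.

\textbf{Case 1:} Some residue is $\pm1$. Choose the corresponding prime $p$ to
be $\pm1$ mod $mD/p$. Then $\Phi(D)=\rho(D)=0$ by Lemmas \ref{lem:one} and
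\ref{lem:rho}(ii).

\textbf{Case 2:} Two residues are equal. Choose $D=Lpp'$ with
$p\equiv p'\pmod{mL}$. Then $\Phi(D)=\rho(D)$ by Lemma \ref{lem:twin}, Lemma
\ref{lem:rho}(iii) and the induction hypothesis.

In the remaining cases $m=24$, and the residues form one of the sets
\eqref{eq:list}.

\textbf{Case 3:} The set is $\{5,7,13\}$. Take $D=455$. The row of $7$ in
$R_{24}(455)$ is zero. The first four terms of $\psi(q)$ give
$N_\psi(19)=1+6+7+2=16$. So $\Phi(D)=\rho(D)=0$.

\textbf{Case 4:} The set is one of the other four. Then we can write $D=Lpp'$,
where $p\equiv7$ or $17$ and $p'\equiv11$ or $19\pmod{24}$. We choose
$p'\equiv3\pmod{8L}$, so that $r_{24}(\ell,p')=0$ for all primes $\ell\mid L$. We
choose $p$ so that also $r_{24}(\ell,p)=0$ for all $\ell\mid L$. Let
$\widetilde D=L\tilde p\tilde p'$, where the primes $\tilde p$, $\tilde p'$ are
congruent to $p$, $p'$ mod $8L$ and to $-p$, $-p'$ mod $3$. Let $\CC$ consist of
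the class of $pp'$ mod $K=24L$, and let $p''$ be any prime in $\CC$.

The vector with entry $1$ at the primes dividing $L$ and $0$ elsewhere is a
second non-zero null vector for each of $R_{24}(D)$, $R_{24}(\widetilde D)$ and
$R_{24}(Lp'')$. Hence
$$
\rho(D)=\rho(\widetilde D)=\rho(Lp'')=0.
$$
By induction $\Phi(Lp'')=0$. Also $\CC$ contains no squares. So by Theorem
\ref{thm:div} and \eqref{eq:Dx}, the series $2^{1-t}F_{L,\CC}$ has integer
coefficients and satisfies the hypothesis of Lemma \ref{lem:galois} with $r=2$.
Part (iv) of that lemma gives $\Phi(D)=\Phi(\widetilde D)$. But
$\tilde p\equiv\pm1\pmod{24}$, so $\Phi(\widetilde D)=\rho(\widetilde D)=0$ by
Case 1. Thus $\Phi(D)=0=\rho(D)$.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:div} and \ref{thm:det},
together with \eqref{eq:Dx} and \eqref{eq:Godd}. For $m=8$ the same results and
Theorem \ref{thm:redei} give the first part of Theorem \ref{thm:A}.

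\subsection{Arithmetic progressions}

\begin{proof}[Proof of Theorem \ref{thm:prog} and the second part of Theorem
\ref{thm:A}]
The numbers in question are the $c(Lk')$ with $k'=mLn+k$. Write $k'=k_0x^2$ with
$k_0$ square-free. Then $k_0$ lies in the class of $k$ mod $mL$, so $k_0>1$. By
Theorem \ref{thm:div}, $c(Lk')$ is divisible by $2^t$, and by $2^{t+1}$ if $k_0$
is composite. If $k_0$ is prime then $\rho_m(Lk_0)=\det R_m(L,k)$. So Theorem
\ref{thm:det} and \eqref{eq:Dx} give $e\ge t+1$ when $\nu\ge1$.

We prove $e\le t+\nu$ by induction on $\nu$. If $\nu=0$ and $k'$ is prime, then
$c(Lk')/2^t$ is odd. Suppose $\nu\ge1$. A vector space is not the union of two
proper subspaces, so some $v\in\mathbb F_2^t$ lies in neither the row space nor
the column space of $R_m(L,k)$. Choose a prime $p\equiv1\pmod m$ not dividing
$L$, such that the entries of $v$ are the symbols $\aleg{p}{\ell}$ for
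$\ell\mid L$. Choose $k_1\ge k$ prime to $p$ with $k_1p\equiv k\pmod{mL}$ and
$\leg{k_1}{p}=-1$. Then $R_m(Lp,k_1)$ is obtained by bordering $R_m(L,k)$ with
the column $v$ and its transpose. The rank goes up by $2$, so the nullity
becomes $\nu-1$. The progression for $(Lp,k_1)$ is contained in that for
$(L,k)$. Hence $e\le(t+1)+(\nu-1)$.
\end{proof}

\subsection{The number of strongly unimodal sequences mod $4$}

Let $\chi_{-4}$ and $\chi_{-8}$ be the odd primitive characters mod $4$ and mod
$8$. For $N\equiv23\pmod{24}$ let $d(N)$ be the number of integer solutions of
$$
2x^2-3y^2=N,\qquad0<3y<2x,\qquad\chi_{-4}(x)\chi_{-8}(y)=-1.
$$
The Hecke--Rogers identities of Chen and Garvan \cite[Lemmas 4.4 and 4.17]{CG}
can be written as
\begin{align*}
\frac{(q;q)_\infty}{(-q;q)_\infty}\,\psi(q)
&=\sum\leg{-3}{x}\leg{8}{y}q^{(2x^2-3y^2+1)/24},\\
\frac{(q;q)_\infty}{(-q;q)_\infty}\sum_{n\ge1}u(n)q^n
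&=\sum\leg{12}{x}\leg{-4}{y}q^{(2x^2-3y^2+1)/24},
\end{align*}
where the sums on the right are over $0<3y<2x$ with $(x,6)=1$ and $y$ odd. The
product on the left is $1$ mod $2$. Subtracting, we get
\begin{equation}\label{eq:ud}
u(n)\equiv N_\psi(n)+2d(24n-1)\pmod4.
\end{equation}
Since $u(n)-N_\psi(n)=2u(1,4;n)+2u(2,4;n)$ and $u(2,4;n)$ is even, we also have
\begin{equation}\label{eq:u1d}
u(1,4;n)\equiv d(24n-1)\pmod2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Let $\mathcal P$ be the set of numbers $24(Pn+Q)-1$ with $n\ge0$. The primes
$\ell\equiv7,11,13,17\pmod{24}$ are those inert in $\Q(\sqrt6)$. Suppose first
that there is a prime $\ell$ as in (1). It divides every $N\in\mathcal P$ to an
odd power, so $d(N)=0$. By \eqref{eq:u1d} and \eqref{eq:ud}, $u(1,4;n)$ is even
and $u(n)\equiv N_\psi(n)\pmod4$ throughout the progression. By Theorem
\ref{thm:main}, $N_\psi(n)$ is then divisible by $4$ unless $24n-1$ has the form
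given in (2), in which case it is not.

Now suppose that there is no such prime. We find $N\in\mathcal P$ such that
$d(N)$ is odd and at least three primes divide $N$ exactly once. For $N=24n-1$
this makes $u(1,4;n)$ odd and $u(n)\equiv2\pmod4$, which completes the proof.

By the Chinese remainder theorem there is an $N_0\in\mathcal P$ in which every
inert prime dividing $P$ has even exponent, and in which three chosen primes
congruent to $1$ mod $24P$ have exponent $1$. Let $g$ be the part of $N_0$
composed of these three primes and the primes dividing $P$. Then
$gp\in\mathcal P$ for all large primes $p\equiv N_0/g\pmod{24P}$. Such a prime
splits in $\Q(\sqrt6)$, because $\leg{6}{gp}=\leg{6}{g}=1$. The ring
$\Z[\sqrt6]$ has class number one, so it has a prime element $\pi$ of norm
$\pm p$. It also has a totally positive element of norm $2gp$, since
$-2gp\equiv2\pmod3$ is not a norm.

Let $\xi'$ denote the conjugate of $\xi$. Put $\theta(\xi)=\log|\xi/\xi'|$ and
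$\varepsilon=5+2\sqrt6$. For totally positive $\xi=2x+y\sqrt6$ of norm $2gp$,
the condition $0<3y<2x$ means $0<\theta(\xi)<\log\varepsilon$. Let
$$
S(\xi)=\operatorname{sgn}(\theta(\xi))\,\chi_{-4}(x)\chi_{-8}(y).
$$
Then $S(\xi')=S(\xi)$, and $\pi$ divides exactly one of $\xi$ and $\xi'$. Let
$\mathcal A$ be the non-empty set of $\alpha\in\Z[\sqrt6]$ for which $\alpha\pi$
is totally positive of norm $2gp$. We obtain
$$
d(gp)=\#\{\alpha\in\mathcal A:\
|\theta(\alpha)+\theta(\pi)|<\log\varepsilon,\ S(\alpha\pi)=-1\}.
$$

We now let $\pi$ run over the prime elements of degree one with the same signs
and the same residue mod $24P$. This changes neither $p$ mod $24P$, nor
$\mathcal A$, nor the character values in $S(\alpha\pi)$. By Hecke's theorem on
primes in sectors \cite{He}, $\theta(\pi)$ lies in any given interval for
infinitely many such $\pi$.

Fix $\alpha_0\in\mathcal A$. For $\alpha\ne\alpha_0$ in $\mathcal A$ we have
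$\theta(\alpha)-\theta(\alpha_0)=2\log(\alpha/\alpha_0)$. This is not $0$ or
$\pm\log\varepsilon$, since $\varepsilon$ is not a square in $\Q(\sqrt6)$. Only
finitely many $\theta(\alpha)$ lie in a bounded interval. So when $\theta(\pi)$
moves from just below $-\theta(\alpha_0)$ to just above it, the sign
$S(\alpha_0\pi)$ changes and no other contribution does. Hence $d(gp)$ takes
both parities for arbitrarily large $p$.
\end{proof}

\section{Conclusion}

We have shown that the rank differences $N_\psi(n)$ and $N_A(n)$ obey a genus
theory like that of imaginary quadratic fields, and that the mod $4$ rank
congruences of \cite{CG} are its first layer. Two questions are left open.

Theorem \ref{thm:prog} gives the exact power of $2$ only when $\nu\le1$. For
class numbers, R\'edei's theorem shows more generally that $H(D)$ is divisible
by $2^{2t-2-\operatorname{rank}R_8(D)}$. Is $c(D)$ always divisible by
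$2^{2t-2-\operatorname{rank}R_m(D)}$? We have proved this when the rank is at
least $t-2$, and we have not been able to prove it in general.

Theorem \ref{thm:u} lists the progressions on which $u(n)$ is divisible by $4$.
The generating function of $u(n)$ is only mixed mock modular, and Lemma
\ref{lem:sieve} does not apply to it. Is there any progression on which $u(n)$
is divisible by $8$? We expect that there is none.

\end{document}
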